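\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\VV}{\mathcal V}
\newcommand{\GG}{\mathcal G}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\newcommand{\hg}[4]{{}_2F_1\!\left(\begin{matrix}#1,&#2\\&#3\end{matrix}\,\bigg|\,#4\right)}

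\begin{document}

\title[Hypergeometric functions and Hecke traces]{Hypergeometric functions over $\F_q$ and traces of Hecke operators for all hyperbolic triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuselier expressed the trace of $T(p)$ on cusp forms of level $1$ through a ${}_2F_1$ function over $\F_p$. We extend her formula to every hyperbolic triangle group, arithmetic or not. The hypergeometric sum is exactly the trace of an Atkin operator $U_q$ on Eichler cohomology. If $p$ is a good prime that splits completely in the trace field, then $T(p)$ acts on holomorphic cusp forms of weight $k$ modulo $p^{k-1}$, and the formula gives its trace to that modulus for every even $k\ge4$. For each non-arithmetic group and each such $p$, the exponent $k-1$ is optimal for all large $k$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

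Let $q$ be a power of an odd prime $p$. Characters of $\F_q^\times$ are given the value $0$ at $0$, and $J(A,B)=\sum_wA(w)B(1-w)$. For $t\neq0$, Greene's hypergeometric function \cite{Gr} is
\[
\hg ABCt=\frac{BC(-1)}q\sum_{w\in\F_q}B(w)\,\overline BC(1-w)\,\overline A(1-tw).
\]
Throughout, $k=2m+2\ge4$ is even and
\[
G_k(s,q)=\sum_{j=0}^m(-1)^j\binom{2m-j}jq^js^{2m-2j}.
\]
Taken together, the two main theorems of Fuselier \cite{Fu1} show that if $p\equiv1\pmod{12}$ and $\xi$ has order $12$, then
\begin{equation}\label{fus}
\Tr\bigl(T(p)\mid S_k(SL_2(\Z))\bigr)=-1-\lambda(k,p)-\sum_{t=2}^{p-1}G_k\left(\left|p\,\hg{\xi}{\xi^5}{\varepsilon}{t}\right|,p\right),
\end{equation}
where $\lambda(k,p)$ is an explicit contribution from $j=0$ and $j=1728$.

The modular group is the triangle group $(\infty,2,3)$. Only $85$ hyperbolic triangle groups are arithmetic \cite{Ta}. By a theorem of Margulis the others have finite index in their commensurators, so they have no Hecke correspondences of the usual kind. We show that \eqref{fus} nevertheless extends to all of them.

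Let $\Gamma$ be a hyperbolic triangle group of signature $(e_0,e_1,e_\infty)$, and let $t$ be its Hauptmodul with values $0,1,\infty$ at the vertices. Put $\theta_j=1/e_j$ and
\begin{equation}\label{mu}
\begin{aligned}
\mu_1&=\tfrac12(1+\theta_0+\theta_1-\theta_\infty),&\mu_2&=\tfrac12(1+\theta_0-\theta_1+\theta_\infty),\\
\mu_3&=\tfrac12(1-\theta_0-\theta_1-\theta_\infty),&\mu_4&=\tfrac12(1-\theta_0+\theta_1+\theta_\infty).
\end{aligned}
\end{equation}
Let $N$ be the least common denominator of the $\mu_i$. The traces of the adjoint representation of $\Gamma$ generate the field
\[
K=\Q\Bigl(\cos2\pi\theta_0,\ \cos2\pi\theta_1,\ \cos2\pi\theta_\infty,\ \prod\nolimits_j\cos\pi\theta_j\Bigr)\subset\Q(\zeta_N).
\]
We call $q$ \emph{admissible} if $p\nmid2N$ and $\F_q$ contains the residue fields of $K$ above $p$. Every odd $q\equiv1\pmod N$ is admissible, so every $p\nmid 2N$ has admissible powers. Such a $p$ is itself admissible when it splits completely in $K$.

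Fix embeddings of $\overline\Q$ in $\mathbb C$ and $\overline\Q_p$. If $q\equiv1\pmod N$, let $\xi$ be the character with $\xi(w)\equiv w^{(q-1)/N}\pmod p$, put $\chi_i=\xi^{N\mu_i}$, and set
\begin{equation}\label{Sigma}
\Sigma_k(q)=-\lambda_0-\lambda_1-\lambda_\infty-\sum_{t\in\F_q\setminus\{0,1\}}G_k\left(\left|q\,\hg{\chi_3}{\overline\chi_1}{\overline\chi_1\overline\chi_2}{t}\right|,q\right).
\end{equation}
Here $\lambda_j=1$ if $e_j=\infty$. Otherwise
\begin{equation}\label{lam}
\lambda_j=q^m\sum_{|i|\le m,\ e_j\mid i}\left(BC(-1)\frac{J(A,B)}{J(C,D)}\right)^i,
\end{equation}
where $(A,B,C,D)$ is $(\chi_1,\chi_2,\chi_3,\chi_4)$, $(\chi_2,\chi_3,\chi_1,\chi_4)$, $(\chi_1,\chi_3,\chi_2,\chi_4)$ for $j=0,1,\infty$ respectively. Definition \ref{defS} extends $\Sigma_k(q)$ to all admissible $q$, using Frobenius on a family of curves. For the modular group, $t=1728/j$, $N=12$, and \eqref{Sigma} is the right side of \eqref{fus}.

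Next we describe the spaces of forms. We identify a meromorphic modular form $f(\tau)$ of weight $2n$ with the tensor $f(\tau)\,d\tau^n=r(t)\,dt^n$. The Schwarzian derivative $\{\tau,t\}$ equals $2I(t)$, where
\[
I(t)=\frac{1-\theta_0^2}{4t^2}+\frac{1-\theta_1^2}{4(1-t)^2}+\frac{1-\theta_0^2-\theta_1^2+\theta_\infty^2}{4t(1-t)}.
\]
Hence Bol's operator $\DD=(d/d\tau)^{k-1}$, from weight $2-k$ to weight $k$, has coefficients in $\Q(t)$. Let $r_j=\lfloor\frac k2(1-\theta_j)\rfloor$ if $e_j<\infty$, and $r_j=m$ if $e_j=\infty$. The cusp forms of weight $k$ have the basis
\[
f_i=t^{i-r_0}(1-t)^{-r_1}dt^{k/2},\qquad 0\le i<d:=r_0+r_1+r_\infty-k+1,
\]
and we write $S_k$ for its $\Z_p$-span. The Eichler cohomology $\HH_k$ consists of the forms in $\Q_p[t,\frac1{t(1-t)}]dt^{k/2}$ that lie in the image of $\DD$ on formal Laurent series at each vertex, taken modulo $\DD\bigl(\Q_p[t,\frac1{t(1-t)}]dt^{-m}\bigr)$. By the Eichler--Shimura isomorphism it has dimension $2d$ and contains $S_k$.

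Finally we define the operators. Let $\OO$ be the union of the weak completions $\Z_p[t,1/g]^\dagger$, over monic $g\in\Z_p[t]$ that are squarefree modulo $p$. It is a discrete valuation ring with residue field $\F_p(t)$. Proposition \ref{lift} shows that for admissible $q$ there is a unique $\varphi\in\OO$ with
\begin{equation}\label{schw}
\varphi\equiv t^q\pmod p,\qquad \{\varphi,t\}+2I(\varphi)\varphi'^2=2I(t).
\end{equation}
For the other $q$ prime to $2N$ there is none. The differential equation says that $\varphi$ is a M\"obius transformation in $\tau$, so $\varphi$ takes the place of $\tau\mapsto q\tau$. Substitution of $\varphi$ makes $\OO$ free of rank $q$ over itself \cite{vdP}, and so tensors have a trace $\varphi_*$. On $\OO[1/p]\,dt^n$ we put
\[
V_q=q^{-n}\varphi^*,\qquad U_q=q^{n-1}\varphi_*,
\]
so that $U_qV_q=1$. If $p$ is admissible we put $T(p)=U_p+p^{k-1}V_p$ in weight $k$. At a cusp these operators act on suitably normalized Fourier expansions by the classical formulas (Lemma \ref{fourier}).

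Our first result is an exact trace formula.

\begin{theorem}\label{A}
For every hyperbolic triangle group, every admissible $q$ and every even $k\ge4$, the space $\HH_k$ embeds in $\OO[1/p]\,dt^{k/2}/\DD(\OO[1/p]\,dt^{-m})$, it is stable under $U_q$, and
\[
\Tr(U_q\mid\HH_k)=\Sigma_k(q).
\]
\end{theorem}

For the modular group this is \eqref{fus}; see Remark \ref{modular}. The second result concerns the holomorphic forms themselves. It assumes no inequality between $k$ and $p$.

\begin{theorem}\label{B}
For every hyperbolic triangle group, every admissible prime $p$ and every even $k\ge4$,
\begin{equation}\label{stable}
T(p)S_k\subset S_k+p^{k-1}\OO\,dt^{k/2},
\end{equation}
and the induced operator satisfies
\[
\Tr\bigl(T(p)\mid S_k/p^{k-1}S_k\bigr)\equiv\Sigma_k(p)\pmod{p^{k-1}}.
\]
\end{theorem}

One would like $T(p)$ to preserve $S_k$ exactly, as it does in level $1$. For non-arithmetic groups this is false, and not even one more power of $p$ can be gained.

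\begin{theorem}\label{C}
Let $\Gamma$ be non-arithmetic and let $p$ be an admissible prime. For all but finitely many even $k$, the inclusion \eqref{stable} fails when $p^{k-1}$ is replaced by $p^k$.
\end{theorem}

Section \ref{history} discusses earlier work. Section \ref{prelim} constructs the Frobenius matrices and relates them to Greene's function. The three theorems are proved in Sections \ref{secA}, \ref{secB} and \ref{secC}. Section \ref{cors} gives consequences for Fourier coefficients, including an analogue for Hecke groups of Fuselier's formula for $\tau(p)$. We do not treat odd weights or primes dividing $2N$.

\section{Recent History: Hypergeometric Functions and Hecke Operators}\label{history}

Formulas like \eqref{fus} in levels $8$, $4$ and $2$ are due to Ahlgren and Ono \cite{AO}, Ahlgren \cite{Ah}, and Frechette, Ono and Papanikolas \cite{FOP}. Lennon \cite{Le} extended Fuselier's evaluation of Frobenius traces to $q\equiv1\pmod{12}$, and Fuselier \cite{Fu2} extended \eqref{fus} to all $p>3$.

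The closest earlier work is that of Hoffman, Li, Long and Tu \cite{HLLT}. Using $\ell$-adic sheaves, they prove hypergeometric trace formulas for the arithmetic groups
\[
(2,3,\infty),\ (2,4,\infty),\ (2,6,\infty),\ (2,\infty,\infty),\ (3,\infty,\infty),\ (\infty,\infty,\infty),\ (2,4,6)
\]
and for some of their subgroups. Their link between Frobenius and Hecke operators is Eichler--Shimura theory, which needs arithmeticity. Our local terms have the same shape as theirs. For non-arithmetic triangle groups, Movasati and Shokri \cite{MS} study the $p$-integrality of Fourier expansions and point to the lack of a Hecke theory.

We use several known ideas. Equation \eqref{schw} defines an excellent lifting of Frobenius in the sense of Dwork. For the modular group it is the Deligne--Tate map \cite{Dw}, and lifts preserving a projective structure were studied by Ihara \cite{Ih} and Mochizuki \cite{Mo}. The action of Frobenius on forms modulo the image of $\DD$ appears in work of Scholl \cite{Sc}, Coleman \cite{Co}, and Kazalicki and Scholl \cite{KS}, all for subgroups of $SL_2(\Z)$. The modulus $p^{k-1}$ is familiar from Scholl's congruences, where $p$ is large compared with $k$. The kernel in Section \ref{secB} is modelled on Eichler's proof of the trace formula. The count in Section \ref{secC} follows Igusa's proof of the mass formula, and it uses the smaller area of Galois conjugate triangles, a feature known from \cite{BM}.

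\section{Preliminaries on Frobenius and Hypergeometric Functions}\label{prelim}

For later use, in this section $\theta$ may be any rational triple with $\sum|\theta_j|<1$. Then $e_j$ denotes the denominator of $\theta_j$, or $\infty$ if $\theta_j=0$. Formula \eqref{mu} matches these triples bijectively with the rational quadruples in $(0,1)^4$ of sum $2$. Angle brackets denote fractional parts.

\begin{lemma}\label{adm}
If $q$ is admissible, then $\langle q\mu\rangle$ corresponds to a triple $\theta^*$ with $\theta^*_j=\pm\theta_j$. Moreover $q\equiv\pm1\pmod{e_j}$ for finite $e_j$, and $q^2\equiv1\pmod N$.
\end{lemma}

\begin{proof}
The automorphism $\zeta_{2N}\mapsto\zeta_{2N}^q$ fixes $\cos2\pi\theta_j$, so $q\theta_j=\theta_j^*+n_j$ with $\theta_j^*=\pm\theta_j$ and $n_j\in\Z$. It also fixes $\prod\cos\pi\theta_j$. Hence $\sum n_j$ is even unless some $\theta_j=\pm\frac12$, and in that case we make it even by the choice of sign. As $q$ is odd, the first claim follows. Sign changes of $\theta$ act on $\mu$ through double transpositions and $\mu\mapsto1-\mu$, so $q^2\mu\equiv\mu\pmod1$.
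\end{proof}

Let $R_0=\Z_p[t,\frac1{t(1-t)}]$, let $R=R_0^\dagger$, and let $\sigma(t)=t^q$. Let $E$ be the free module with basis $\omega,\eta$ and connection
\[
\nabla\omega=\eta\,dt,\qquad\nabla\eta=-I\omega\,dt.
\]
Its projective monodromy is generated by rotations about the vertices of a hyperbolic triangle, so it is Zariski dense. We call an isomorphism of rank two modules \emph{projectively horizontal} if it is horizontal on the modules $\Ad$ of trace zero endomorphisms. Note that $\Ad E=\Sym^2E$.

\begin{theorem}[Baldassarri and Chiarellotto \cite{BC}]\label{comp}
Let $g\in\Z_p[t]$ be monic and squarefree modulo $p$. Consider an overconvergent connection over $\Q_p[t,1/g]$ with regular singularities and exponents in $\Z_{(p)}$. Its de Rham cohomology is unchanged by extension of scalars to $\Z_p[t,1/g]^\dagger[1/p]$.
\end{theorem}

Let $C/R_0$ be the smooth proper family of curves
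\[
C_t:\ y^N=w^{N\mu_1}(1-w)^{N\mu_2}(1-tw)^{N\mu_3}.
\]
For $j$ prime to $N$ and $\nu=\langle j\mu\rangle$, let $H_\nu\subset H^1_{dR}(C/R_0)$ be the eigenspace that transforms like $y^{-j}$. It has rank $2$, and its Hodge submodule $\Fil H_\nu$ has rank $\sum\nu_i-1$. Its monodromy is the conjugate of that of $H_\mu$ under $\zeta_N\mapsto\zeta_N^j$.

Let $\sigma_p(t)=t^p$. Crystalline Frobenius is a horizontal map $F:\sigma_p^*H_\nu\to H_{\langle p\nu\rangle}$, defined over $R$ by \cite[Th\'eor\`eme 5]{Be}. Its cokernel is killed by $p$, and its kernel modulo $p$ is $\sigma_p^*\Fil H_\nu$ \cite{Ma}.

\begin{prop}\label{frob}
For admissible $q$ there is a projectively horizontal map $\Phi:\sigma^*E\to E$ whose matrix, with columns the images of $\sigma^*\omega$ and $\sigma^*\eta$, has the form
\[
\begin{pmatrix}p*&*\\pb&h\end{pmatrix}\in M_2(R),\qquad h\notin pR,\qquad\det\Phi\in p^\ell R^\times,\qquad p\le p^\ell\le q.
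\]
Up to a scalar, it is the only projectively horizontal isomorphism over $\OO[1/p]$.
\end{prop}

\begin{proof}
Suppose that $\sum\nu_i=2$. Then $\Fil H_\nu$ is generated by
\[
\omega_\nu=w^{-\nu_1}(1-w)^{-\nu_2}(1-tw)^{-\nu_3}dw.
\]
The cup product of $\partial_t\omega_\nu$ with $\omega_{1-\nu}$ is a sum of residues above $w=1/t$, and it equals $\pm N/(t(1-t))$. This is a unit, so $\omega_\nu,\partial_t\omega_\nu$ is a basis of $H_\nu$. In particular $\Fil H_\nu$ is not horizontal modulo $p$. In this basis the connection is Gauss's equation with parameters $(\nu_3,1-\nu_1;2-\nu_1-\nu_2)$. Twisting by powers of $t$ and $1-t$, with exponents in $\Z_{(p)}$, puts it in normal form. By Lemma \ref{adm}, the normal form is $E$ both for $\mu$ and for $\langle q\mu\rangle$.

Compose the maps $F$ from $\mu$ to $\langle q\mu\rangle$, dividing by $p$ whenever the source has $\sum\nu_i=3$. A factor with $\sum\nu_i\neq2$ is then invertible. A factor with $\sum\nu_i=2$ has determinant $p$ times a unit, and the first factor is of this kind. This gives $\Phi$, its determinant, and the divisibility of its first column.

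Modulo $p$, the image of each partial composite is a horizontal subspace over $\F_p(t)$. If it is nonzero, it cannot lie in a Hodge line, and so the next factor does not kill it. By induction the image of $\Phi$ modulo $p$ is nonzero and is not the line of $\omega$. Thus $h\notin pR$.

Two choices of $\Phi$ differ by a horizontal automorphism of $\Ad E$. This is algebraic by Theorem \ref{comp}, and hence scalar by Schur's lemma.
\end{proof}

For any other lift $\varphi\equiv t^q\pmod p$, Taylor's formula
\begin{equation}\label{taylor}
\Phi_\varphi(\varphi^*s)=\sum_{j\ge0}\frac{(\varphi-t^q)^j}{j!}\,\Phi(\sigma^*\nabla_{d/dt}^js)
\end{equation}
defines a projectively horizontal map $\varphi^*E\to E$. It is congruent to $\Phi$ modulo $p$ and has the same determinant. The series converges in weakly complete algebras, since $\ord_p(p^j/j!)\ge j/2$ and $\nabla^j$ has entries of degree $O(j)$ in $1/t$ and $1/(1-t)$.

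We now pass to residue discs. Let $W=W(\overline\F_p)$. For $x\in\PP^1(\overline\F_p)$, put $t_x=t-[x]$, with $[x]$ the Teichm\"uller lift, or $t_x=1/t$ if $x=\infty$. Put $\vartheta=|\theta_x|$ at a vertex and $\vartheta=1$ elsewhere. Let $e=e(x)$ be the denominator of $\vartheta$, so that $e=1$ except at elliptic vertices. Set
\[
u=t_x^{1/e},\qquad\partial=e\,t_x^{1-\vartheta}\frac d{dt_x},\qquad\omega_x=(\partial t)^{-1/2}\omega,\qquad\eta_x=\nabla_\partial\omega_x.
\]
Up to the scalar $(\partial t)^{-1/2}$, which we ignore, this is a triangular change of basis over $W[u^{\pm1}]$. We have $\partial=d/du$ if $\vartheta=1/e$, and $\partial=u\,d/du$ at a cusp.

The chain rule for the Schwarzian gives $\nabla_\partial\eta_x=-I_x\omega_x$, where $I_x\in t_x^{1-2\vartheta}W[[t_x]]$ at a vertex. So in this basis the connection is nonsingular over $W[[u]]$, except at a cusp. There it has a logarithmic pole with nilpotent residue $\mathsf n:\omega_x\mapsto\eta_x\mapsto0$.

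The horizontal sections are the columns of $\Psi_x(u)$, or of $\Psi_x(u)u^{-\mathsf n}$ at a cusp, where $\Psi_x(0)=1$ and $\det\Psi_x=1$. The matrix $\Psi_x$ converges for $|u|<1$. Away from the vertices this holds for any convergent isocrystal. At a vertex the solutions are hypergeometric series with parameters in $\Z_{(p)}$, or their logarithmic companions.

Let $\RR$ be the Robba ring in $u$ over $W[1/p]$. The series in $\RR$ with coefficients in $W$ form a discrete valuation ring $\RR^\circ$ with uniformizer $p$, and $\OO\subset\RR^\circ$.

\begin{lemma}\label{local}
Let $u$ and $v$ be the parameters at $x$ and $x'=x^q$. For the lift $v=u^q$, the matrix of $\Phi$ in the local bases is a unit of $\RR^\circ$ times a horizontal matrix
\[
M_x=\begin{pmatrix}p*&*\\pb_x&h_x\end{pmatrix}\in M_2(W[[u]]),\qquad h_x\not\equiv0\pmod p,\qquad\det M_x\in p^\ell W^\times.
\]
If $x$ is a cusp, then $p^\ell=q$, $h_x(0)$ is a unit, and $M_x(0)=\left(\begin{smallmatrix}qh_x(0)&0\\ *&h_x(0)\end{smallmatrix}\right)$.
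\end{lemma}

\begin{proof}
The matrix $A$ of $\Phi$ has entries in $\RR^\circ$ and the shape given in Proposition \ref{frob}. It is projectively horizontal, so $\Psi_x(u)^{-1}A\Psi_{x'}(u^q)=rA_0$ with $r\in\RR$ and $A_0$ constant. At a cusp this uses the transcendence of $\log u$ over $\RR$. Taking determinants shows that $r$ is bounded. After rescaling $A_0$, it is a unit of $\RR^\circ$. Then $M_x=A/r$ is both integral and analytic on the disc, so its entries lie in $W[[u]]$.

At a cusp, horizontality gives $\mathsf nM_x(0)=qM_x(0)\mathsf n$, which forces the stated shape. The determinant is then $qh_x(0)^2$. Since $p^\ell\le q$, the remaining claims follow.
\end{proof}

For an invertible $2\times2$ matrix $M$ whose eigenvalues have ratio $\rho$, put
\[
G_k(M)=q^m\sum_{|i|\le m}\rho^i=G_k(a,q),\qquad\text{where }a^2=q\,(\Tr M)^2/\det M.
\]

\begin{defn}\label{defS}
Let $q$ be admissible and $x\in\PP^1(\F_q)$. Put $\lambda_x=1$ if $x$ is a cusp, and otherwise
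\[
\lambda_x=\frac1e\sum_{\zeta^e=1}G_k\bigl(M_x(0)\diag(\zeta,1)\bigr).
\]
Put $\Sigma_k(q)=-\sum_{x\in\PP^1(\F_q)}\lambda_x$. If $x$ is not a vertex, we also write $a(x,q)^2=q\,(\Tr M_x(0))^2/\det M_x(0)$.
\end{defn}

The matrices $\diag(\zeta,1)$ give the projective action of the rotations of $u$ on the local basis.

\begin{prop}\label{greene}
If $q\equiv1\pmod N$, then
\[
a(x,q)^2=\left|q\,\hg{\chi_3}{\overline\chi_1}{\overline\chi_1\overline\chi_2}{x}\right|^2,
\]
and Definition \ref{defS} agrees with \eqref{Sigma} and \eqref{lam}.
\end{prop}

\begin{proof}
The expressions in question are unchanged when $\xi$ is replaced by $\overline\xi$, so we need not distinguish these two characters. The action of Frobenius on horizontal sections does not depend on the lift. Hence $M_x(0)$ is projectively conjugate to the $q$-power Frobenius on the $\xi$-part of $H^1(C_x)$. Let $\alpha,\beta$ be the eigenvalues of the latter. The Lefschetz formula gives
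\[
\alpha+\beta=-\sum_w\overline\chi_1(w)\overline\chi_2(1-w)\overline\chi_3(1-xw).
\]
Since $|\alpha|^2=|\beta|^2=q$, we have $|\alpha+\beta|^2=q(\alpha+\beta)^2/\alpha\beta$. This is the first claim.

Now take an elliptic vertex. Move the branch points with characters $A,B,C,D$ to $0,s,1,\infty$, where $s$ is a local parameter at the vertex. This changes the family by a Kummer twist, which multiplies $\Phi$ by a scalar. Over $W(\F_q)[[s^{1/N}]]$ the tame cover degenerates to a cover of two lines, with coordinates $w/s$ and $w$. The nodes have stabilizers of order $e>1$, so no faithful character occurs in the homology of the dual graph. The part of the Jacobian with faithful characters therefore has good reduction.

The $\xi$-part of the special fibre is a sum of two lines, one for each half of the curve. Both are stable under Frobenius and under the local monodromy, so they are the eigenlines of the rotations. The Frobenius eigenvalues are the negatives of
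\[
C(-1)\sum_wA(w)B(w-1)=BC(-1)J(A,B),\qquad\sum_wAB(w)C(w-1)=J(C,D).
\]
Thus $M_x(0)$ is diagonal, and the ratio of its entries is the ratio in \eqref{lam}, up to inversion and an $e$-th root of unity. Averaging over $\zeta$ retains the powers divisible by $e$.
\end{proof}

For the other admissible $q$, Greene's function is not defined over $\F_q$. The uniqueness of $\Phi$ gives $(a(x,q)^2-2q)^2=a(x,q^2)^2$, and Proposition \ref{greene} evaluates the right side.

\section{Proof of Theorem \ref{A}}\label{secA}

We return to $\theta_j=1/e_j$ and begin by solving \eqref{schw}.

\begin{prop}\label{lift}
Let $p\nmid2N$. Equation \eqref{schw} has a solution $\varphi\in\OO$ if and only if $q$ is admissible. The solution is unique, and $\varphi'\in p^\ell\OO^\times$. Write $v=\varphi_x(u)\equiv u^q$ for its branch at $x$.

\textup{(a)} If $x$ is not a cusp, then $\varphi_x'=\det M_x/\alpha_x^2$ with $\alpha_x\equiv h_x\pmod p$. If also $h_x(0)$ is a unit, then $\varphi_x$ and $\alpha_x$ lie in $W[[u]]$.

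\textup{(b)} If $x$ is a cusp, then $\varphi_x\in u^q(1+p\Z_p[[u]])$ and $d\log\varphi_x/d\log u\in q(1+u\Z_p[[u]])$.
\end{prop}

\begin{proof}
Let $q$ be admissible. We seek $\varphi=t^q+\Delta$ such that $\Phi_\varphi$ preserves the line of $\omega$. Let $y_0=1+O(\Delta^2)$ and $y_1=\Delta+O(\Delta^3)$ be the formal solutions of $d^2y/d\Delta^2+I(t^q+\Delta)y=0$. By \eqref{taylor},
\[
\Phi_\varphi(\varphi^*\omega)=y_0\Phi(\sigma^*\omega)+y_1\Phi(\sigma^*\eta),
\]
so the condition is $y_1/y_0=-pb/h$.

The series $y_1/y_0$ is a divided power series. So is its compositional inverse $\sum d_j(t^q)X^j/j!$. Here $d_j$ is an integer polynomial in $I,I',\dots$, of weight $j-1$ when $I^{(i)}$ is given weight $i+2$. As $p$ is odd, the two series define inverse bijections of the ideal $(p)$ in any $p$-adically complete, torsion-free algebra. The unique solution is therefore
\begin{equation}\label{phi}
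\varphi=t^q+\sum_{j\ge1}\frac{d_j(t^q)}{j!}\left(-\frac{pb}h\right)^j.
\end{equation}
It lies in $\OO$, because $d_j$ has degree less than $j$ in $1/t$ and $1/(1-t)$, while $\ord_p(p^j/j!)\ge j/2$.

Now $\Phi_\varphi$ sends $\varphi^*\omega$ to $\beta\omega$ and $\varphi^*\eta$ to $\alpha\eta+*\omega$, where $\alpha\equiv h\pmod p$ and $\alpha\beta=\det\Phi$. Differentiating the first relation gives
\begin{equation}\label{deriv}
\varphi'=\beta/\alpha=\det\Phi/\alpha^2.
\end{equation}
A triangular projectively horizontal isomorphism $\varphi^*E\to E$ exists exactly when $y\mapsto\varphi'^{-1/2}y(\varphi)$ preserves the equation $y''+Iy=0$. That condition is the differential equation in \eqref{schw}.

The same argument works in the local coordinate $u$, or $\log u$ at a cusp, with $M_x$ and $I_x$ in place of $\Phi$ and $I$. By uniqueness it yields $\varphi_x$. The local forms of \eqref{phi} and \eqref{deriv}, with Lemma \ref{local}, give (a) and (b).

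Conversely, let $\varphi\in\OO$ satisfy \eqref{schw}. Then $\Ad E\cong\varphi^*\Ad E\cong\sigma^*\Ad E$ over $\OO[1/p]$. Composing with crystalline Frobenius gives $\Ad H_\mu\cong\Ad H_{\langle q\mu\rangle}$. This isomorphism is algebraic by Theorem \ref{comp}. Hence $\zeta_N\mapsto\zeta_N^q$ fixes the adjoint traces, and $q$ is admissible. By the uniqueness in Proposition \ref{frob}, $\Phi_\varphi$ is triangular, so $\varphi$ is given by \eqref{phi}.
\end{proof}

We need two standard results on rigid cohomology, which we state together.

\begin{theorem}[Crew {\cite[\S9]{Cr}}; \'Etesse and Le Stum \cite{EL}]\label{rigid}
Let $\VV$ be an overconvergent $F$-isocrystal on $\PP^1\setminus\{0,1,\infty\}$ over $\F_q$, with Frobenius $\Fr$. Suppose that neither $\VV$ nor its dual has a nonzero horizontal section. Let $H^i_x$ denote cohomology over the Robba ring in $t_x$. There is an $\Fr$-equivariant exact sequence
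\[
0\to\bigoplus_{x=0,1,\infty}H^0_x\to H^1_c\to H^1\to\bigoplus_{x=0,1,\infty}H^1_x\to0.
\]
Poincar\'e duality pairs the image of $H^1_c\to H^1$ perfectly with the corresponding space for the dual of $\VV$. Moreover
\[
\Tr(\Fr\mid H^1_c)=-\sum_{x\in\F_q\setminus\{0,1\}}\Tr(\Fr\mid\VV_x).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{A}]
Take $\VV=\Sym^{2m}E$, with
\[
\Fr=q^m(\det\Phi)^{-m}\Sym^{2m}\Phi.
\]
It is self-dual, and $\Fr$ multiplies the pairing by $q^{2m}$. It has no horizontal sections, by Theorem \ref{comp} and the density of the monodromy.

Eliminating the vectors $\omega^{2m-i}\eta^i$, $i>0$, one at a time shows that $r\,dt^{k/2}\mapsto r\,\omega^{2m}dt$ identifies the cokernel of $\DD$ with $H^1(\VV)$. This holds over any differential $\Q$-algebra containing $I$. Restriction to a smaller open curve is injective on algebraic $H^1$. Theorem \ref{comp} therefore gives the asserted embedding.

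In the basis given by $\Psi_x$, local exactness is a condition on residues. The condition is the same over formal Laurent series as over the Robba ring. Hence $\HH_k$ is the kernel of $H^1\to\bigoplus H^1_x$, and Theorem \ref{rigid} gives
\[
\Tr(\Fr\mid\HH_k)=-\sum_{x\in\F_q\setminus\{0,1\}}\lambda_x-\sum_{x=0,1,\infty}\Tr(\Fr\mid H^0_x).
\]

At an elliptic vertex, $H^0_x$ is the space of rotation invariants in the fibre at $u=0$. Averaging over rotations shows that the trace on it is $\lambda_x$. At a cusp, $H^0_x$ is the line of $\eta_x^{2m}$ in that fibre, and $\Fr$ acts on it by $1$ by Lemma \ref{local}. Thus $\Tr(\Fr\mid\HH_k)=\Sigma_k(q)$.

The action on cohomology may be computed with any lift, and we use $\varphi$. By \eqref{deriv},
\[
\Fr(r\,\omega^{2m}dt)=q^mr(\varphi)\varphi'^{\,m+1}\omega^{2m}dt.
\]
In other words, $\Fr=q^{k-1}V_q$. By \eqref{schw}, $\DD$ commutes with $\varphi^*$, and hence with $\varphi_*$. So $U_q$ acts on the cokernel of $\DD$. Since $U_qV_q=1$ and $V_q$ is bijective on $\HH_k$, the operator $U_q$ preserves $\HH_k$ and equals $q^{k-1}\Fr^{-1}$ there. Finally, $\Fr$ multiplies the Poincar\'e pairing on $\HH_k$ by $q^{k-1}$. So $U_q$ is the adjoint of $\Fr$, and the two have the same trace.
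\end{proof}

\begin{remark}\label{modular}
Let $\Gamma$ be the modular group, so that every $p>3$ is admissible. By a theorem of Deligne and Dwork \cite{Dw}, $t(p\tau)$ is an element of $\OO$. It satisfies \eqref{schw}, so it is $\varphi$, and $T(p)$ is the classical operator. On $\HH_k$ we have $T(p)=U_p+\Fr$, of trace $2\Sigma_k(p)$. By the Eichler--Shimura isomorphism this is twice the trace on cusp forms. The uniqueness of $\Phi$ also shows that $\pm a(t,p)$ is the trace of Frobenius on an elliptic curve with $j=1728/t$. This recovers the trace formula of \cite{Fu1}.
\end{remark}

\section{Proof of Theorem \ref{B}}\label{secB}

In this section and the next, $q=p$, so $\ell=1$. Call $x$ \emph{supersingular} if $h_x(0)\in pW$, and \emph{ordinary} otherwise. Cusps are ordinary. The main point is that over a supersingular disc there is a Hecke correspondence, even when $\Gamma$ has none globally.

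\begin{lemma}\label{annulus}
Let $x$ be supersingular, and let $u,v$ be the parameters at $x$ and $x'=x^p$. Then $h_x\bmod p$ has a simple zero. Moreover $u$ and $v$ can be realized in $Z=W[[X,Y]]/(XY-p)$ so that the following hold.

\textup{(a)} On the branch $Y=0$, $u$ is a uniformizer and $v=u^p$. On the branch $X=0$, $v$ is a uniformizer and $u$ is a power series in $v^p$.

\textup{(b)} The function $du/dv$ is a unit of $Z[1/p]$, the ring of bounded functions on the annulus $|p|<|X|<1$.

\textup{(c)} On this annulus there is a horizontal isomorphism $v^*E\to u^*E$ that preserves the line of $\omega$ and acts on horizontal sections by $M_x(0)$.

\textup{(d)} In the $p$-adic completion of $Z[1/X]$ we have $v=\varphi_x(u)$.
\end{lemma}

\begin{proof}
The second column $g\omega_x+h_x\eta_x$ of $M_x$ is horizontal modulo $p$, so $h_x'\equiv-g$. Since $\det M_x$ has valuation $1$, $g(0)$ is a unit. Hence the zero is simple.

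The module at $x'$ is the twist of the module at $x$ by the Frobenius of $W$. Both $M_x$ and $pM_x^{-1}$ are integral and horizontal, so they define a Dieudonn\'e crystal over $\overline\F_p[[u]]$. Every such crystal comes from a $p$-divisible group \cite[Main Theorem 1]{dJ}. For odd $p$, lifts of that group correspond to lifts of its Hodge filtration \cite{Me}. The line of $\omega_x$ thus gives a $p$-divisible group $\GG$ over $W[[u]]$, of height $2$ and dimension $1$.

Its closed fibre $\GG_0$ is connected, because $M_x(0)$ is strictly triangular modulo $p$. So $\GG_0$ is the group of a supersingular elliptic curve. Since $\nabla\omega_x=\eta_x\,du$, the group $\GG$ is the universal deformation of $\GG_0$. Likewise, at $x'$ we obtain the universal deformation $\GG'$ of $\GG_0^{(p)}$.

Let $Z$ classify the isogenies $\GG_u\to\GG'_v$ that lift the Frobenius of $\GG_0$. By the Serre--Tate theorem it is the completed local ring of $X_0(p)$, with auxiliary level structure, at a supersingular point. This ring is $W[[X,Y]]/(XY-p)$. On one branch the isogeny is Frobenius, and on the other its dual is Frobenius followed by an isomorphism. Both projections are finite, and they are \'etale after inverting $p$. For these facts see \cite[V.1 and VI.6]{DR}. They give (a) and (b).

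The map induced on filtered Dieudonn\'e modules gives (c), since horizontal sections are identified with the Dieudonn\'e module of the closed fibre. Over the completion of $Z[1/X]$ the isogeny lifts Frobenius. There the induced map is the local form of \eqref{taylor} for the lift $v$, and it preserves the line of $\omega$. The uniqueness in \eqref{phi} gives (d).
\end{proof}

The completions of $Z[1/X]$ and $Z[1/Y]$ are the $p$-adic completions of $W((u))$ and $W((v))$. Let $\Res_u$ and $\Res_v$ be the residues in these rings. For a differential with coefficients in the fraction field of $Z$, the residue theorem on the annulus reads
\begin{equation}\label{resthm}
\Res_u+\Res_v=\text{the sum of the residues at points of the annulus}.
\end{equation}
By (a), $du/dv$ is divisible by $p$ in the completion of $Z[1/Y]$.

\begin{lemma}\label{locres}
Suppose that $x$ is not a cusp.

\textup{(a)} For $r\in W[[u,v]]$ we have $\Res_u\,r(u,\varphi_x)(p/\varphi_x')^m\,du\equiv0\pmod{p^{k-1}}$.

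\textup{(b)} If $x\in\PP^1(\F_p)$ and $\zeta^e=1$, then
\[
\Res_u\left(\frac p{\zeta\varphi_x'}\right)^m\frac{du}{u-\zeta\varphi_x}\equiv G_k\bigl(M_x(0)\diag(\zeta,1)\bigr)\pmod{p^{k-1}}.
\]
\end{lemma}

\begin{proof}
Write $M=M_x(0)\diag(\zeta,1)$. First let $x$ be ordinary. By Proposition \ref{lift}(a), $\varphi_x$ and $p/\varphi_x'$ lie in $W[[u]]$, so the residue in (a) is zero. The series $u-\zeta\varphi_x$ has exactly one zero in the disc. At that zero, the triangular Frobenius matrix for the lift $\zeta\varphi_x$ is conjugate to $M$. By \eqref{deriv}, the value of $\zeta\varphi_x'$ there is a ratio $\rho$ of the eigenvalues of $M$, and it has valuation $1$. The residue in (b) is $p^m\rho^{-m}/(1-\rho)$. On the other hand,
\begin{equation}\label{two}
G_k(M)=\frac{p^m\rho^{-m}}{1-\rho}+\frac{p^m\rho^m}{1-\rho^{-1}},
\end{equation}
and the last term has valuation $2m+1=k-1$.

Now let $x$ be supersingular. By Lemma \ref{annulus}(d), the two differentials extend to the annulus as
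\[
r(u,v)\left(p\frac{du}{dv}\right)^mdu\qquad\text{and}\qquad\left(\frac p\zeta\frac{du}{dv}\right)^m\frac{du}{u-\zeta v}.
\]
In the completion of $Z[1/Y]$, each is an integral multiple of $p^m(du/dv)^{m+1}dv$. So for both, $\Res_v$ is divisible by $p^{k-1}$. The first has no poles on the annulus, and \eqref{resthm} gives (a).

The element $u-\zeta v$ is a uniformizer on both branches. Hence $Z/(u-\zeta v)$ is free of rank $2$ over $W$, and there are two zeros on the annulus, counted with multiplicity. At a zero, Lemma \ref{annulus}(c) gives an endomorphism of the fibre that is conjugate to $M$. Let $\beta$ be its eigenvalue on $\omega_x$ and $\alpha$ the other eigenvalue. As in \eqref{deriv}, $d(\zeta v)/du=\beta/\alpha$ at this point.

The characteristic polynomial of $M$ is Eisenstein over $W$, so $\beta\notin W[1/p]$. The two zeros are therefore distinct and conjugate over $W[1/p]$, and conjugation exchanges $\alpha$ and $\beta$. The residues at the two zeros are then the two terms of \eqref{two}, and \eqref{resthm} gives (b).
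\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $r_x=0$ when $x$ is not a vertex. Call a tensor \emph{regular} at $x$ if it lies in
\[
t_x^{-r_x}W[[t_x]]\,dt_x^{m+1}\quad(\text{weight }k)\qquad\text{or}\qquad t_x^{r_x}W[[t_x]]\,dt_x^{-m}\quad(\text{weight }2-k).
\]
Away from cusps, regular tensors are holomorphic in $u$. Let $\Res_x$ be the residue in $t_x$, which is $e^{-1}\Res_u$. The trace $\varphi_*$ can be computed locally, since $1,t,\dots,t^{p-1}$ is a basis both globally and locally. Traces preserve residues, so
\begin{equation}\label{adj}
\Res_{x'}(U_pf\cdot g)=\Res_x(f\cdot V_pg)
\end{equation}
for $f$ of weight $k$ and $g$ of weight $2-k$ defined near $x'$. Since $\varphi'/p$ is a unit, $V_p$ preserves integrality. By \eqref{adj}, so does $U_p$. Hence $T(p)\equiv U_p\pmod{p^{k-1}}$.

Let $f\in S_k$ and let $g$ be regular at $x'$. The right side of \eqref{adj} is zero at a cusp, by Proposition \ref{lift}(b). Elsewhere it is divisible by $p^{k-1}$, by Lemma \ref{locres}(a). So $U_pf$ is regular modulo $p^{k-1}$ at every point. Modulo $p^{k-1}$ the quotient $U_pf/f_0$ is a rational function, and partial fractions show that it is a polynomial of degree less than $d$. This proves \eqref{stable}.

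To compute the trace, let $y$ be a second copy of $t$ and put
\[
\Omega_i=\frac{f_i(t)\,dy}{f_i(y)\,(t-y)},\qquad\Omega_i^\varphi=p^m\,\Omega_i\big|_{y=\varphi(t)}\in\OO\,dt.
\]
Here $f_i=t^if_0$ for every integer $i$. The tensors $g_i=dt/(tf_i)$ satisfy $\Res_0(f_jg_i)=\delta_{ij}$. Summing a geometric series gives $\sum_{i=0}^{d-1}f_i(t)g_i(y)=\Omega_d-\Omega_0$. By \eqref{adj} and the residue theorem on $\PP^1$,
\begin{equation}\label{trace}
\Tr T(p)\equiv\Res_0(\Omega_d^\varphi-\Omega_0^\varphi)=-\Res_0\Omega_0^\varphi-\sum_{x\ne0}\Res_x\Omega_d^\varphi\pmod{p^{k-1}}.
\end{equation}

If $x\notin\PP^1(\F_p)$, then $t-y$ is a unit at $(x,x')$. By Lemma \ref{locres}(a), the term at $x$ vanishes modulo $p^{k-1}$.

Let $x\in\PP^1(\F_p)$. Up to a term regular in both variables, the kernel used at $x$ equals
\begin{equation}\label{cauchy}
\frac{t_x^{-r_x}y_x^{r_x}\,dt_x^{m+1}dy_x^{-m}}{t_x-y_x}.
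\end{equation}
Indeed, $f_0$ generates the regular tensors at $0$, and $f_d$ does so at the other finite points. At $\infty$ the generator is $f_{d-1}$, and $\frac ty\cdot\frac{dy}{t-y}=\frac{dy_\infty}{t_\infty-y_\infty}$.

At a cusp, Proposition \ref{lift}(b) shows that the regular term contributes $0$ and that \eqref{cauchy} contributes $1=\lambda_x$. Elsewhere put $t_x=u^e$, $y_x=v^e$ and $i=(m+1)(e-1)-er_x$, so that $0\le i<e$. Then \eqref{cauchy} becomes
\[
\frac{e\,u^iv^{e-1-i}}{u^e-v^e}\,du^{m+1}dv^{-m}=\sum_{\zeta^e=1}\frac{du^{m+1}\,d(\zeta v)^{-m}}{u-\zeta v}.
\]
By Lemma \ref{locres}, the residue at $x$ is congruent to $\lambda_x$. So \eqref{trace} is congruent to $\Sigma_k(p)$.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{secC}

We first show that an extra power of $p$ forces Frobenius to be scalar at supersingular points.

\begin{lemma}\label{scalar}
Suppose that $T(p)S_k\subset S_k+p^k\OO\,dt^{k/2}$ for infinitely many $k$. Then every supersingular $x\ne0,1,\infty$ lies in $\F_{p^2}$ and satisfies $a(x,p^2)^2=4p^2$.
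\end{lemma}

\begin{proof}
The points $x'=x^p$ and $x''=x^{p^2}$ are also supersingular. Write $u=\psi(v)$ in the completion of $Z[1/Y]$. For $f\in S_k$, let $f_x$ and $f_{x''}$ denote its coefficient series at $x$ and $x''$. Take $g=r(v)\,dv^{-m}$ with $r\in W[[v]]$. By \eqref{adj} and \eqref{resthm},
\[
p^{1-k}\Res_{x'}\bigl(T(p)f\cdot g\bigr)=\Res_v\Bigl[f_{x''}(\varphi_{x'})\,(\varphi_{x'}'/p)^{k/2}-f_x(\psi)\,(\psi'/p)^{k/2}\Bigr]r\,dv.
\]
For the weights in the hypothesis, the bracket therefore has no pole modulo $p$.

Let $P_1$ and $P_2$ be the reductions of its two terms for $f=f_0$. By Proposition \ref{lift}(a) and Lemma \ref{annulus}, $P_1$ has a pole of order exactly $k$. For large $k$ the form $f_1=tf_0$ also lies in $S_k$. Its two terms are $t_1P_1$ and $t_2P_2$, where $t_1=x''+v^p$ and $t_2=x+\overline\psi(v)$. Both $P_1-P_2$ and $t_1P_1-t_2P_2$ are holomorphic, and hence so is $(t_1-t_2)P_1$. Thus $t_1\equiv t_2\pmod{v^k}$. Letting $k$ grow gives $x''=x$ and $\overline\psi=v^p$.

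On the branch $X=0$, the dual isogeny is Frobenius followed by an isomorphism $(\GG'_v)^{(p)}\to\GG_u$. By what we have just shown, both groups are the pullback of $\GG$ along $u=v^p$. We obtain an automorphism of this group over $\overline\F_p[[v]]$ whose closed fibre is $p\pi^{-1}$, where $\pi$ is the $p^2$-power Frobenius of $\GG_0$.

The endomorphism algebra of this group embeds in that of $\GG_0$, which is a division algebra. It also embeds in that of the ordinary geometric generic fibre, which is $\Q_p\times\Q_p$. So it is $\Q_p$, and $\pi$ is scalar. The matrix of $\pi$ is $M_x(0)M_{x'}(0)$. By the uniqueness in Proposition \ref{frob}, this matrix computes $a(x,p^2)^2$, which is therefore $4p^2$.
\end{proof}

Next we count supersingular points, for any triple $\theta$ as in Section \ref{prelim}.

\begin{lemma}\label{mass}
If $p$ is admissible for $\theta$, then
\[
\sum_x\frac{\ord_u(h_x\bmod p)}{e(x)}=\frac{p-1}2\bigl(1-|\theta_0|-|\theta_1|-|\theta_\infty|\bigr).
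\]
A vertex of finite order $e>2$ is supersingular if and only if $p\equiv-1\pmod e$.
\end{lemma}

\begin{proof}
The reduction of $ph^2/\det\Phi$ is a nonzero rational function. The change of basis at $x$ multiplies it by $(\partial t)^{p-1}$ and turns it into a constant times $h_x^2$. The order of $\partial t$ in $t_x$ is $1-\vartheta$ at finite $x$, and $-1-\vartheta$ at $\infty$. The orders of a rational function sum to zero, which gives the formula.

At an elliptic vertex, the substitution $(u,v)\mapsto(\zeta u,\zeta^pv)$ does not change the lift. So $M_x(0)$ conjugates $\diag(\zeta^p,1)$ into a multiple of $\diag(\zeta,1)$ whenever $\zeta^e=1$. For $e>2$, it follows that $M_x(0)$ is diagonal if $p\equiv1\pmod e$ and antidiagonal if $p\equiv-1\pmod e$. In the first case $h_x(0)$ is a unit, because $p$ divides the first column and the determinant has valuation $1$. In the second case $h_x(0)=0$.
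\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Takeuchi's criterion \cite{Ta} says that $\Gamma$ is arithmetic if and only if its conjugate under each nontrivial embedding of $K$ is bounded. The projective monodromy of $H_\nu$ is bounded when $\sum\nu_i\in\{1,3\}$, since the Hodge form is then definite. As $\Gamma$ is non-arithmetic, there is a $j$ acting nontrivially on $K$ for which $\nu=\langle j\mu\rangle$ has sum $2$.

Let $\theta'$ be the triple of $\nu$. It has the same $N$, $K$ and $e_i$ as $\theta$, so $p$ is admissible for it. At elliptic vertices $|\theta_i'|=n_i/e_i$, with $n_i\ge1$ prime to $e_i$. Some $n_i$ exceeds $1$, since otherwise $H_\nu$ and $H_\mu$ would have the same adjoint monodromy.

Suppose that the theorem fails, and let $x\ne0,1,\infty$ be supersingular for $\theta$. Lemma \ref{scalar} gives $a(x,p^2)^2=4p^2$. By Lemma \ref{adm} and Proposition \ref{greene}, this is an identity between character sums in $\Q(\zeta_N)$. Applying $\zeta_N\mapsto\zeta_N^j$ gives the same identity for $\theta'$. If $x$ were ordinary for $\theta'$, the corresponding matrix $M_x(0)M_{x'}(0)$ would have unit trace and determinant of valuation $2$. Then $a(x,p^2)^2$ would be a unit. So $x$ is supersingular for $\theta'$ as well.

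By Lemma \ref{mass}, the same implication holds at vertices of order greater than $2$. For $\theta$ all zeros are simple, and at most one vertex has order $2$. Subtracting the two formulas of Lemma \ref{mass} shows that there must be a vertex of order $2$, and that
\[
0<\frac{p-1}2\sum_{e_i<\infty}\frac{n_i-1}{e_i}\le\frac12.
\]
Since $\sum|\theta'_i|<1$, some $i$ then has $2\le n_i<e_i/2$ and $(p-1)(n_i-1)\le e_i$.

Recall that $p$ is odd and $p\equiv\pm1\pmod{e_i}$. If $e_i$ is odd, then $p-1\ge2e_i-2>e_i$. If $e_i$ is even, then $n_i\ge3$ and $e_i\ge8$, so $(p-1)(n_i-1)\ge2(e_i-2)>e_i$. Both cases are contradictory.
\end{proof}

\section{Fourier Coefficient Corollaries}\label{cors}

Suppose that $e_0=\infty$. Let $z_0\in t+t^2\Q[[t]]$ be the usual exponential parameter at this cusp, rescaled to have leading coefficient $1$. Let $\gamma\in1+p\Z_p$ be the leading coefficient of $\varphi$ at $t=0$. It is determined by the matrix $M_0(0)$, whose entries are studied in terms of $p$-adic digamma values in \cite{AH}. Put $z=\gamma^{1/(q-1)}z_0$, taking the root in $1+p\Z_p$. We expand forms of weight $k$ as $\sum c_nz^n\,(dz/z)^{k/2}$.

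\begin{lemma}\label{fourier}
We have $z\circ\varphi=z^q$. Consequently
\[
U_q\sum c_nz^n=\sum c_{qn}z^n,\qquad V_q\sum c_nz^n=\sum c_nz^{qn}.
\]
If $q=p$, then $\Z_p[[z]]=\Z_p[[t]]$.
\end{lemma}

\begin{proof}
Let $g=q^{-1}\,d\log(z_0\circ\varphi)/d\log z_0$, which lies in $1+z_0\Q_p[[z_0]]$. Since $\log z_0$ is affine in $\tau$, equation \eqref{schw} says that $(z_0\,d/dz_0)^2g^{-1/2}=0$. Hence $g=1$ and $z_0\circ\varphi=\gamma z_0^q$. This gives $z\circ\varphi=z^q$ and the two formulas.

Let $q=p$ and write $z=t\,w(t)$. Then $w^p=w(\varphi)\cdot\varphi/t^p$. Suppose that the coefficients $w_i$ with $i<n$ are integral. Comparing coefficients of $t^n$ gives $pw_0^{p-1}w_n\in p\Z_p$. As $w_0$ is a unit, $w_n$ is integral.
\end{proof}

The last assertion is the Dieudonn\'e--Dwork argument; compare \cite{MS}. If $d=1$, Theorem \ref{B} now says that $c_{pn}\equiv\Sigma_k(p)c_n\pmod{p^{k-1}}$ for all $n$. For Hecke groups this gives an analogue of Fuselier's formula for $\tau(p)$.

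\begin{corollary}
Let $\Gamma$ be the Hecke group $(\infty,2,e)$ with $4\le e<\infty$, and let $p\equiv1\pmod{4e}$. Let $\sum c_nz^n$ be its cusp form of weight $8$ with $c_1=1$. Let $\kappa$ be the character with $\kappa(w)\equiv w^{(p-1)/4e}\pmod p$, and put $J=J(\kappa^{e-2},\kappa^{e+2})$. Then, modulo $p^7$, we have $c_{pn}\equiv c_pc_n$ for all $n$, and
\[
c_p\equiv-1-2p^3-p\bigl(J^4+\overline J^{\,4}\bigr)-\sum_{t=2}^{p-1}G_8\left(\left|p\,\hg{\kappa^{e-2}}{\kappa^{e+2}}{\varepsilon}{t}\right|,p\right).
\]
\end{corollary}

\begin{proof}
Here $(r_0,r_1,r_\infty)=(3,2,3)$, so $d=1$. Also $\chi_3=\overline\chi_4=\kappa^{e-2}$ and $\chi_2=\overline\chi_1=\kappa^{e+2}$. Formula \eqref{lam} gives $\lambda_1=p^3+p(J^4+\overline J^{\,4})$ and $\lambda_\infty=p^3$. Now apply Theorem \ref{B} and Lemma \ref{fourier}.
\end{proof}

Finally, Theorem \ref{A} gives congruences of Atkin--Swinnerton-Dyer type for every $p\nmid2N$. This includes primes at which the $c_n$ are not known to be integral.

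\begin{corollary}
Let $q$ be admissible, and let $P(X)=\sum P_jX^j$ be the monic polynomial of degree $2d$ whose roots have power sums $\Sigma_k(q),\Sigma_k(q^2),\dots$. For every $f=\sum c_nz^n$ in $S_k$ and every $n\ge1$, the numbers
\[
q^{-(k-1)r}\sum_{j=0}^{2d}P_j\,c_{nq^{r+j}}\qquad(r\ge0)
\]
are $p$-adically bounded.
\end{corollary}

\begin{proof}
By the uniqueness of $\varphi$ we have $U_{q^r}=U_q^r$. So by Theorem \ref{A}, $P$ is the characteristic polynomial of $U_q$ on $\HH_k$. Hence $P(U_q)f=\DD g$ for some $g\in\OO[1/p]\,dt^{-m}$.

The left side is holomorphic at the cusp. In the basis given by $\Psi_0$, the connection on $\VV$ is $t\,d/dt$ plus a constant nilpotent matrix, and this operator is invertible on each negative power of $t$. So $g$ is holomorphic at the cusp too, and $g\in p^{-c}\Z_p[[t]](dt/t)^{-m}$ for some $c$.

By Proposition \ref{lift}(b) and the adjunction of $U_q$ and $V_q$ under residues, $U_q$ preserves this lattice. Hence the $n$-th Fourier coefficient of $U_q^rg$ is bounded independently of $r$. It remains to compare coefficients in
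\[
U_q^rP(U_q)f=q^{(k-1)r}\DD U_q^rg,\qquad\DD=(z\,d/dz)^{k-1}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ah} S. Ahlgren, \emph{The points of a certain fivefold over finite fields and the twelfth power of the eta function}, Finite Fields Appl. 8 (2002).
\bibitem{AO} S. Ahlgren and K. Ono, \emph{Modularity of a certain Calabi--Yau threefold}, Monatsh. Math. 129 (2000).
\bibitem{AH} M. Asakura and K. Hagihara, \emph{Frobenius structure on hypergeometric equations, $p$-adic polygamma values and $p$-adic $L$-values}, arXiv:2307.08940.
\bibitem{BC} F. Baldassarri and B. Chiarellotto, \emph{Algebraic versus rigid cohomology with logarithmic coefficients}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994.
\bibitem{Be} P. Berthelot, \emph{G\'eom\'etrie rigide et cohomologie des vari\'et\'es alg\'ebriques de caract\'eristique $p$}, M\'em. Soc. Math. France 23 (1986).
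\bibitem{BM} I. Bouw and M. M\"oller, \emph{Teichm\"uller curves, triangle groups, and Lyapunov exponents}, Ann. of Math. 172 (2010).
\bibitem{Co} R. Coleman, \emph{Classical and overconvergent modular forms}, Invent. Math. 124 (1996).
\bibitem{Cr} R. Crew, \emph{Finiteness theorems for the cohomology of an overconvergent isocrystal on a curve}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).
\bibitem{dJ} A. J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES 82 (1995).
\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973.
\bibitem{Dw} B. Dwork, \emph{$p$-adic cycles}, Publ. Math. IH\'ES 37 (1969).
\bibitem{EL} J.-Y. \'Etesse and B. Le Stum, \emph{Fonctions $L$ associ\'ees aux $F$-isocristaux surconvergents I}, Math. Ann. 296 (1993).
\bibitem{FOP} S. Frechette, K. Ono and M. Papanikolas, \emph{Gaussian hypergeometric functions and traces of Hecke operators}, Int. Math. Res. Not. (2004).
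\bibitem{Fu1} J. G. Fuselier, \emph{Hypergeometric functions over $\F_p$ and relations to elliptic curves and modular forms}, Proc. Amer. Math. Soc. 138 (2010).
\bibitem{Fu2} J. G. Fuselier, \emph{Traces of Hecke operators in level 1 and Gaussian hypergeometric functions}, Proc. Amer. Math. Soc. 141 (2013).
\bibitem{Gr} J. Greene, \emph{Hypergeometric functions over finite fields}, Trans. Amer. Math. Soc. 301 (1987).
\bibitem{HLLT} J. W. Hoffman, W.-C. W. Li, L. Long and F.-T. Tu, \emph{Traces of Hecke operators via hypergeometric character sums}, arXiv:2408.02918.
\bibitem{Ih} Y. Ihara, \emph{On the differentials associated to congruence relations and the Schwarzian equations defining uniformizations}, J. Fac. Sci. Univ. Tokyo 21 (1974).
\bibitem{KS} M. Kazalicki and A. J. Scholl, \emph{Modular forms, de Rham cohomology and congruences}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem{Le} C. Lennon, \emph{Gaussian hypergeometric evaluations of traces of Frobenius for elliptic curves}, Proc. Amer. Math. Soc. 139 (2011).
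\bibitem{Ma} B. Mazur, \emph{Frobenius and the Hodge filtration}, Bull. Amer. Math. Soc. 78 (1972).
\bibitem{Me} W. Messing, \emph{The crystals associated to Barsotti--Tate groups}, Lecture Notes in Math. 264, Springer, 1972.
\bibitem{Mo} S. Mochizuki, \emph{Foundations of $p$-adic Teichm\"uller theory}, Amer. Math. Soc. and International Press, 1999.
\bibitem{MS} H. Movasati and K. M. Shokri, \emph{Automorphic forms for triangle groups: integrality properties}, arXiv:1407.3515.
\bibitem{Sc} A. J. Scholl, \emph{Modular forms and de Rham cohomology; Atkin--Swinnerton-Dyer congruences}, Invent. Math. 79 (1985).
\bibitem{Ta} K. Takeuchi, \emph{Arithmetic triangle groups}, J. Math. Soc. Japan 29 (1977).
\bibitem{vdP} M. van der Put, \emph{The cohomology of Monsky and Washnitzer}, M\'em. Soc. Math. France 23 (1986).
\end{thebibliography}

\end{document}
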